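\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\par\smallskip}

\title[Cross-validated nearest neighbor and kernel classifiers]{Universal consistency with sharp rates for nearest neighbor and kernel classifiers tuned by leave-one-out cross-validation}
\author{Claude}
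\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nearest neighbor and kernel classifiers are commonly tuned by minimizing the leave-one-out error. The classical distribution-free bounds for this error are too weak to justify a search over the whole range of the parameter. We prove that the $k$-nearest neighbor rule, with $k$ selected in this way from $1,\dots,n-1$, is strongly universally consistent. For every distribution, its expected risk exceeds that of the best $k$ by at most $C(\log^2 n/n)^{1/3}$. The same oracle inequality holds over a continuum of bandwidths for the window and Epanechnikov kernels, and a slower version holds for irregular kernels. We show that the exponent $1/3$ is optimal. Finally, cross-validated kernel rules are universally consistent but not strongly so. Our treatment of irregular kernels adapts a step function approximation that Wu and Wu used for density estimation.
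\end{abstract}

\section{Introduction}

We bound the risk of classifiers tuned by leave-one-out cross-validation, with no assumption on the distribution of the data. Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d.\ in $\R^d\times\{-1,1\}$. Let $g_{n,\theta}$ be a classifier with parameter $\theta$, trained on the $n$ observations, and let $L(g_{n,\theta})$ be its conditional error probability given the data. The leave-one-out, or deleted, estimate of this risk is
\begin{equation}\label{loo}
\hat L_n(\theta)=\frac1n\sum_{i=1}^n\mathbf 1\{g^{(i)}_{n,\theta}(X_i)\ne Y_i\},
\end{equation}
where $g^{(i)}_{n,\theta}$ is trained without observation $i$. Cross-validation returns a minimizer $\hat\theta$ of \eqref{loo}. Put $\tau_n=(\log^2n/n)^{1/3}$. We obtain three results.

\begin{enumerate}
\item For the $k$-nearest neighbor rule, with $\hat k$ selected from all of $1,\dots,n-1$,
\[
\E L(g_{n,\hat k})\le\min_k\E L(g_{n-1,k})+C\tau_n,
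\]
where $C$ depends only on $d$. Moreover, $L(g_{n,\hat k})$ converges a.s.\ to the Bayes risk for every distribution. See Section \ref{sec:nn}.

\item For kernel rules with a compactly supported kernel, we prove an oracle inequality for the search over all bandwidths in $[2^{-n},2^n]$. The remainder is $C\tau_n$ for the window, Epanechnikov and biweight kernels. In general it depends on the oscillation of the kernel at the origin. On a grid of polynomially many bandwidths, no regularity is needed away from the origin. Under a mild condition on that oscillation the selected rule is universally consistent, although almost sure convergence can fail. See Section \ref{sec:ker}.

\item For both families, the remainder cannot be smaller than $cn^{-1/3}$. This is a polynomially larger remainder than that of hold-out selection. See Section \ref{sec:low}.
\end{enumerate}

The deleted estimate goes back to \cite{LB}, and minimizing it is a standard way to tune these rules. The two procedures are discussed in \cite[Sections 25.7 and 26.6]{DGL}. The obstacle to analyzing them is that \eqref{loo} does not concentrate well. Take $k=n-1$, $n$ even, and fair labels independent of the $X_i$. With probability of order $n^{-1/2}$ the labels sum to zero, and then $\hat L_n(k)=1$ while the risk is $1/2$. Exceptional probabilities of this size do not survive a union bound over $k$. We show that large deviations of this kind only go upward. This suffices, because a parameter whose risk is overestimated is not favored by the minimization.

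Our treatment of irregular kernels draws on the work of Wu and Wu \cite{WW}, which builds on \cite{DW80}. They control a kernel density estimator uniformly in location although its kernel need not generate a Vapnik--Chervonenkis (VC) class. They cut space into cubes, replace the kernel by a step function, and pay for an exceptional set by its mass. Only the counts of simple sets then have to be controlled. Our handling of the vote of a classifier is similar: on each cell, the part of the vote cast by the cell's own points is replaced by a constant or a polynomial. Two further ingredients are needed, since a sign is sensitive to arbitrarily small errors. First, the approximation error is absorbed by the self-vote that \eqref{loo} deletes. Second, cells of small mass are combined through a martingale. The exponent $1/3$ comes from balancing the heavy cells against the light ones.

The earlier results closest to ours are the following.

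\begin{enumerate}
\item For fixed $k$, Rogers and Wagner \cite{RW} and Devroye and Wagner \cite{DW79a} bound the mean square error of the deleted estimate; its order is at most $\sqrt k/n$ \cite[Chapter 24]{DGL}. The exponential inequality of \cite{DW79a} has the form $C\exp(-cn\epsilon^3/k)$. For a search restricted to $k\le k_{\max}$, it gives the remainder $(k_{\max}\log n/n)^{1/3}$, which tends to zero only if $k_{\max}=o(n/\log n)$. Later inequalities \cite{CM} also deteriorate as $k$ grows. That the resubstitution error is accurate for large $k$, in mean square, was shown in \cite{DW79c}.

\item For kernel rules with a fixed bandwidth, the mean square error is $O(n^{-1/2})$ \cite{DW79b}. For a finite set $\HH$ of bandwidths this gives the remainder $|\HH|^{1/2}n^{-1/4}$. It gives nothing for an interval.

\item Selection by data splitting is well understood \cite[Chapters 25 and 26]{DGL}. There the test points are independent of the classifiers being compared.

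\item For regression with squared loss, leave-one-out selection is analyzed in \cite{Li,HM,Az} and \cite[Chapter 8]{GKKW}. Those arguments use the quadratic form of the loss and do not apply to \eqref{loo}.
\end{enumerate}

As far as we know, universal consistency of the unrestricted search was open for both families, and the optimal remainder was unknown. Besides the step function method for irregular kernels, we borrow the sandwich argument used in margin bounds \cite{Ba} and the coloring of locally dependent sums \cite{Ja}.

Throughout, $n\ge3$, $\mu$ is the law of $X$, and $L^*$ is the Bayes risk. We write $B(x,r)$ for a closed Euclidean ball. We set $\sgn(v)=1$ for $v\ge0$ and $\sgn(v)=-1$ for $v<0$. Minimizers of \eqref{loo} may be chosen in any measurable way.

\section{Cross-validation with nearest neighbor rules}\label{sec:nn}

The classifier $g_{n,k}(x)$ is the sign of the sum of the labels of the $k$ observations nearest to $x$. Distance ties are broken by randomization, as in \cite{DGKL}. The query and the observations receive independent uniform marks $U,U_1,\dots,U_n$, and among equidistant observations the one with smaller $|U-U_i|$ comes first. We treat the fluctuation of $\hat L_n$ and its mean separately.

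\subsection{Variance analysis}

\begin{theorem}\label{thm:nn}
There is a constant $C$, depending only on $d$, such that for every distribution, with probability at least $1-n^{-2}$,
\begin{align}
L(g_{n,k})-\hat L_n(k)&\le C\tau_n&&\text{for all }1\le k\le n-1,\label{nn1}\\
|L(g_{n,k})-\hat L_n(k)|&\le C\tau_n&&\text{for all }1\le k\le n^{2/3}/\log n.\label{nn2}
\end{align}
\end{theorem}

The proof is in Appendix \ref{app:nn}. By the example in the introduction, \eqref{nn2} does not extend to all $k$.

\subsection{Bias analysis}

Each term of \eqref{loo} is the error of a rule trained on $n-1$ points and tested on an independent one. Hence, for nearest neighbor and kernel rules alike,
\begin{equation}\label{unb}
\E\hat L_n(\theta)=\E L(g_{n-1,\theta}).
\end{equation}
For a deterministic parameter we use the following published result.

\begin{proposition}[\cite{DGKL}]\label{prop:nn}
If $k_n\to\infty$ and $k_n/n\to0$, then $L(g_{n,k_n})\to L^*$ a.s.\ for every distribution.
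\end{proposition}

\subsection{Putting the two parts together}

\begin{theorem}\label{thm:nnmain}
Let $\hat k$ minimize $\hat L_n(k)$ over $1\le k\le n-1$. For every distribution,
\[
\E L(g_{n,\hat k})\le\min_{1\le k\le n-1}\E L(g_{n-1,k})+C\tau_n,
\]
where $C$ depends only on $d$. Moreover, $L(g_{n,\hat k})\to L^*$ a.s.
\end{theorem}

The proof is also in Appendix \ref{app:nn}.

\section{Cross-validation with general kernel rules}\label{sec:ker}

The kernel rule with bandwidth $h$ is
\[
g_{n,h}(x)=\sgn\sum_{i=1}^nY_i\,K\Big(\frac{x-X_i}{h}\Big).
\]
The bandwidth is selected from a Borel set $\HH_n\subset[2^{-n},2^n]$. We impose the following conditions.

\begin{Assumption}\label{ass}
\begin{enumerate}[(i)]
\item $K$ is a Borel function on $\R^d$ with $0\le K\le K_{\sup}$, and $K(v)=0$ for $\|v\|>1$.
\item $K(0)=1$, and $K$ is continuous at $0$.
\item There is $r\ge1$ with the following property. For all $m\ge1$, $a_i\in\R$ and $v_i\in\R^d$, the function $h\mapsto\sgn\sum_{i=1}^ma_iK(v_i/h)$ changes value at most $(m+n)^r$ times as $h$ increases through $\HH_n$.
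\end{enumerate}
\end{Assumption}

Condition (iii) is a version of the kernel complexity of \cite[Chapter 25]{DGL}. It holds for every kernel if $|\HH_n|\le n^r$. It holds for $\HH_n=[2^{-n},2^n]$ if $K(v)$ is a piecewise polynomial function of $\|v\|$ with finitely many pieces. Indeed, the sum is then a polynomial in $1/h$ of bounded degree between $O(m)$ breakpoints.

\subsection{Variance analysis}

The following quantity plays the role that the partition number plays in \cite{WW}.

\begin{definition}[Local oscillation]
Fix an integer $s\ge0$. For $0<\gamma\le1$, let
\[
\omega(\gamma)=\min_{\deg p\le s}\ \sup_{\|v\|\le\gamma}|K(v)-p(v)|,
\]
where $p$ ranges over polynomials on $\R^d$. For $s=0$ this is half the oscillation of $K$ on $B(0,\gamma)$.
\end{definition}

\begin{theorem}\label{thm:ker}
Under Assumption \ref{ass}, fix $0<\gamma\le1$ and put
\[
\Delta_n(\gamma)=\Big(\frac{\log^2n}{n\gamma^d}\Big)^{1/3}+\sqrt{\omega(\gamma)\log n}.
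\]
For every distribution, with probability at least $1-n^{-2}$,
\[
L(g_{n,h})-\hat L_n(h)\le C\Delta_n(\gamma)\qquad\text{for all }h\in\HH_n,
\]
where $C$ depends only on $d$, $s$, $r$ and $K_{\sup}$.
\end{theorem}

The proof is in Appendix \ref{app:ker}.

\subsection{Bias analysis and the selected rule}

A kernel satisfying (i) and (ii) is regular in the sense of \cite[Chapter 10]{DGL}. By the theorem of Devroye and Krzy\.zak \cite{DK}, \cite[Theorem 10.1]{DGL}, we have for every distribution
\begin{equation}\label{dk}
\E L(g_{n,h_n})\to L^*\qquad\text{whenever }h_n\to0\text{ and }nh_n^d\to\infty.
\end{equation}

\begin{theorem}\label{thm:kermain}
Under Assumption \ref{ass}, let $\hat h$ minimize $\hat L_n$ over $\HH_n$. For every distribution,
\begin{equation}\label{orc}
\E L(g_{n,\hat h})\le\inf_{h\in\HH_n}\E L(g_{n-1,h})+C\inf_{0<\gamma\le1}\Delta_n(\gamma).
\end{equation}
In particular, the following hold, with constants that may depend on $K$.
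\begin{enumerate}
\item If $K$ is a polynomial near the origin, the remainder is at most $C\tau_n$.
\item If $\omega(\gamma)=O(\gamma^\alpha)$ with $\alpha>0$, it is at most $Cn^{-\alpha/(3\alpha+2d)}(\log n)^{2/3}$.
\item Suppose that $\omega(\gamma)\log(1/\gamma)\to0$ as $\gamma\to0$, and that there are $h_n\in\HH_n$ as in \eqref{dk}. Then $\E L(g_{n,\hat h})\to L^*$ for every distribution.
\end{enumerate}
\end{theorem}

The window, Epanechnikov and biweight kernels fall under (1) and (3), with $\HH_n=[2^{-n},2^n]$.

\subsection{A comparison between weak and strong consistency}

In contrast with Theorem \ref{thm:nnmain}, part (3) cannot be upgraded to almost sure convergence.

\begin{example}
Let $K$ satisfy (i) and (ii), and suppose $2^n\in\HH_n$. Choose $D$ so that $K\ge3/4$ on $B(0,1/D)$. On the first coordinate axis, put mass $0.7$ at $0$ with fair labels, mass $0.2$ at $D$ with label $1$, and mass $0.1$ at $D+1$ with label $-1$. Then $L^*=0.35$.

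The sum of the labels observed at $0$ is a recurrent random walk, so a.s.\ it vanishes for infinitely many $n$. Consider a large such $n$. For $h<D$, the deleted vote at an observation $(0,y)$ equals $-y$, so $\hat L_n(h)\ge0.7-o(1)$. For $h=2^n$ every deleted vote is positive, so $\hat L_n(h)=0.45+o(1)$. Hence $\hat h\ge D$.

For $h\ge D$, the vote at $D+1$ is at least $(\frac34\cdot0.2-0.1-o(1))n>0$, so that atom is misclassified. Therefore $\limsup_nL(g_{n,\hat h})\ge L^*+0.1$ a.s.
\end{example}

\section{A comparison between leave-one-out and hold-out selection}\label{sec:low}

The next theorem shows that the exponent $1/3$ belongs to the procedure itself. Its proof is in Appendix \ref{app:low}.

\begin{theorem}\label{thm:low}
There is $c>0$ such that, for every $d$ and all large $n$, some distribution satisfies
\[
\E L(g_{n,\hat k})\ge\min_k\E L(g_{n-1,k})+cn^{-1/3},
\]
whichever minimizer $\hat k$ is used. The same holds for $\hat h$ if $K$ satisfies (i) and (ii) of Assumption \ref{ass} and $\{1/2,2^n\}\subset\HH_n$.
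\end{theorem}

Suppose instead that we train on half of the data and select $k$ on the other half. Hoeffding's inequality and a union bound give the remainder $C\sqrt{\log n/n}$, relative to the best rule trained on half of the data. For the distributions of Theorem \ref{thm:low}, that rule has exponentially small excess risk. On these distributions hold-out selection therefore has excess risk $O(\sqrt{\log n/n})$, while leave-one-out selection has excess risk at least $cn^{-1/3}$.

\begin{remark}
A factor $(\log n)^{2/3}$ separates our upper and lower bounds. We do not claim that the rate in Theorem \ref{thm:kermain}(2) is optimal. Kernels of unbounded support, such as the Gaussian, are not covered.
\end{remark}

\appendix

\section{Variance analysis over cells}\label{app:cells}

\subsection{The Poisson model}

Let $\ZZ=\R^d\times[0,1]\times\{-1,1\}$, with points $z=(x,u,y)$. Let $\nu$ be $n$ times the law of $(X,U,Y)$, where $U$ is uniform and independent of $(X,Y)$. Let $\Xi$ be a Poisson process with intensity $\nu$. We identify a subset of $\R^d$ with the set of all $z$ whose coordinate $x$ lies in it.

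A \emph{loss} is a measurable function $\ell(z,\xi)\in\{0,1\}$ of a point $z$ and a finite configuration $\xi$. For $A\subset\ZZ$, put
\[
D(A)=\sum_{z\in\Xi\cap A}\ell(z,\Xi-\delta_z)-\int_A\ell(z,\Xi)\,\nu(dz).
\]
Then $D$ is additive and $-\nu(A)\le D(A)\le\Xi(A)$. Suppose $\ell$ indicates that the rule trained on $\xi$ misclassifies $z$. Given $\Xi(\ZZ)=n$, the variable $D(\ZZ)/n$ then has the law of $\hat L_n-L$, jointly in the parameter of the rule.

Let $t=a\log n$, with a constant $a\ge1$ fixed at the end. The constants $C$ below depend on neither $a$, $n$ nor the distribution. We assume that $n$ is large in terms of $a$, since for bounded $n$ the upper bounds to be proved are trivial. An event is \emph{negligible} if its probability is at most $n^Ce^{-t}$. A union of $n^C$ negligible events is negligible. As $\PP\{\Xi(\ZZ)=n\}\ge1/(e\sqrt n)$, a negligible event has probability at most $n^{-2}$ given $\Xi(\ZZ)=n$, once $a$ is large. It therefore suffices to bound $D(\ZZ)$ outside a negligible event.

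We use three standard facts. A Poisson variable $N$ with mean $\lambda>0$ satisfies
\begin{equation}\label{poi}
\begin{gathered}
\PP\{N\le\lambda-\sqrt{2\lambda t}\}\le e^{-t},\qquad
\PP\{N\ge\lambda+\sqrt{2\lambda t}+t/3\}\le e^{-t},\\
\PP\{N\ge2\lambda\}\le e^{-\lambda/3}.
\end{gathered}
\end{equation}
The Mecke formula \cite[Theorem 4.1]{LP} states that, for $F\ge0$,
\[
\E\sum_{z\in\Xi}F(z,\Xi-\delta_z)=\int\E F(z,\Xi)\,\nu(dz).
\]
Freedman's inequality \cite{Fr} states that, for an adapted sequence with $\zeta_j\le R$ and $\E[\zeta_j\mid\mathcal F_{j-1}]\le0$,
\[
\PP\Big\{\sum_j\zeta_j\ge w,\ \sum_j\E[\zeta_j^2\mid\mathcal F_{j-1}]\le v\Big\}\le\exp\Big(-\frac{w^2}{2(v+Rw)}\Big).
\]

\subsection{Cells of small mass}

The next lemma turns a one-sided bound on each cell into a two-sided bound on the sum.

\begin{lemma}\label{lem:light}
Let $\bar\nu\ge\sqrt n$ and $b\ge1$. Let $\mathcal A$ be a countable, linearly ordered family of disjoint sets with $\nu(A)\le\bar\nu$. Suppose that for each $A\in\mathcal A$:
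\begin{enumerate}[(a)]
\item $D(A)$ is determined by the restriction of $\Xi$ to the complement of the union of the later sets;
\item $\PP\{D(A)<-b\}\le n^Ce^{-t}$.
\end{enumerate}
Then, outside a negligible event, $\Xi(A)\le3\bar\nu$ for all $A\in\mathcal A$, and
\[
\Big|\sum_{A\in\mathcal A}D(A)\Big|\le C\big(\sqrt{nbt}+\bar\nu t\big).
\]
\end{lemma}

\begin{proof}
By the Mecke formula and \eqref{poi},
\[
\sum_A\PP\{\Xi(A)>3\bar\nu\}\le\sum_A\nu(A)\,\PP\{\Xi(A)+1>3\bar\nu\}\le ne^{-\bar\nu/3}.
\]
This gives the first claim.

Keep finitely many sets $A_1,\dots,A_m$, in their given order, so that the others have total mass at most $e^{-t}$. The others contribute at most $1$ in absolute value, unless they contain a point of $\Xi$, which is negligible.

Write $D_j=D(A_j)$, $\nu_j=\nu(A_j)$ and $N_j=\Xi(A_j)$. Let $\mathcal F_j$ be generated by $\Xi$ outside $A_{j+1}\cup\dots\cup A_m$. By (a), $D_j$ is $\mathcal F_j$-measurable. Adding a point in $A_j$ does not change an $\mathcal F_{j-1}$-measurable variable, so the Mecke formula gives $\E[D_j\mid\mathcal F_{j-1}]=0$. Consequently, with $p_j=\PP\{D_j<-b\mid\mathcal F_{j-1}\}$,
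\[
\E[|D_j|\mid\mathcal F_{j-1}]=2\E[D_j^-\mid\mathcal F_{j-1}]\le2b+2\nu_jp_j.
\]
Distinguishing $N_j\le2\nu_j$ from $N_j>2\nu_j$ shows that $D_j^2\le2\nu_j|D_j|+4(N_j-\nu_j)^2$. Since $N_j$ is independent of $\mathcal F_{j-1}$,
\[
\sum_j\E[D_j^2\mid\mathcal F_{j-1}]\le4n(b+1)+4\sum_j\nu_j^2p_j.
\]
By (b) and Markov's inequality, $\sum_j\nu_j^2p_j\le1$ outside a negligible event.

Now apply Freedman's inequality with $R=3\bar\nu$ and $v=12nb$, once to $-D_j$ and once to $\min(D_j,3\bar\nu)$. By the first claim, the truncation changes nothing outside a negligible event.
\end{proof}

\section{Proof of Theorems \ref{thm:nn} and \ref{thm:nnmain}}\label{app:nn}

\step{Removal of ties}
Replace $X$ by $(X,\epsilon U)\in\R^{d+1}$. Its law gives mass zero to every sphere, including those of radius zero. As $\epsilon\to0$, the order of the neighbors of almost every query eventually agrees with the order defined in Section \ref{sec:nn}. Hence all $\hat L_n(k)$ and $L(g_{n,k})$ converge a.s. By Fatou's lemma, it suffices to prove Theorem \ref{thm:nn} when $\mu$ gives mass zero to every sphere. We assume this and ignore the marks. Distance ties now have probability zero.

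\step{Choice of the radii}
Fix $k$ and put $k^\pm=(\sqrt k\pm\sqrt{2t})^2$. We use $k^-$ only when $k\ge8t$. In that case
\begin{equation}\label{kpm}
k^-\ge k/4,\qquad k^+\le9k/4,\qquad k^+-k^-=4\sqrt{2kt}.
\end{equation}
By \eqref{poi}, a Poisson variable of mean $k^+$ is smaller than $k$ with probability at most $e^{-t}$. Likewise, one of mean $k^-$ exceeds $k$ with probability at most $e^{-t}$.

Let $\rho^\pm(x)$ be the least $r$ with $\nu(B(x,r))=k^\pm$. If $k^+\ge n$, set $\rho^+\equiv\infty$ instead. When finite, these functions are positive and $1$-Lipschitz. Also $\rho^-(x)\to\infty$ as $\|x\|\to\infty$, so $\inf\rho^->0$.

Let $V(x,\xi)$ be the sum of the labels of the $k$ points of $\xi\cap B(x,\rho^+(x))$ nearest to $x$, or of all these points if there are fewer. We work with the localized loss
\[
\ell(z,\xi)=\mathbf 1\{\sgn V(x,\xi)\ne y\}.
\]
It agrees with the nearest neighbor loss if $\rho^+\equiv\infty$, and otherwise whenever $\xi(B(x,\rho^+(x)))\ge k$. By the Mecke formula, the expected absolute difference between the two versions of $D(\ZZ)$ is at most $2ne^{-t}$. So they differ by at most $1$ outside a negligible event.

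\step{Step function approximation of the vote}
Call $A\subset\R^d$ \emph{mutual} if $\diam A\le\rho^-(x)$ for all $x\in A$.

\begin{lemma}\label{lem:mut}
If $k\ge8t$ and $A$ is mutual, then $D(A)\ge-3\sqrt{\nu(A)t}$ outside a negligible event.
\end{lemma}

\begin{proof}
The claim is trivial if $\nu(A)<1$, so assume $\nu(A)\ge1$. Call $x\in A$ \emph{regular for $\xi$} if $\xi(B(x,\rho^-(x)))\le k$. Let $\Gamma$ be the $\nu$-mass of the points of $A$ that are not regular for $\Xi$, plus the number of $z\in\Xi\cap A$ that are not regular for $\Xi-\delta_z$. Then $\E\Gamma\le2ne^{-t}$, so $\Gamma\le1$ outside a negligible event.

Let $W_m(x)$ be defined like $V(x,\Xi)$, but with $m$ in place of $k$ and using only the points of $\Xi$ outside $A$. For integers $|\sigma|\le k$ and $0\le m\le k$, set
\[
G_{\sigma,m}=\{z\in A:\ \sgn(\sigma+W_m(x))\ne y\}.
\]
These $O(n^2)$ sets are determined by $\Xi$ outside $A$. Conditioning on that part of $\Xi$ and using \eqref{poi}, we get, outside a negligible event,
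\[
\Xi(G_{\sigma,m})\ge\nu(G_{\sigma,m})-\sqrt{2\nu(A)t}\qquad\text{for all }\sigma,m.
\]

Let $N=\Xi(A)$, and let $S$ be the sum of the labels in $A$. If $N>k$, no point of $A$ is regular for $\Xi$, and $D(A)\ge-\nu(A)\ge-\Gamma$.

Suppose $N\le k$, and put $G=G_{S,k-N}$. If $x$ is regular for $\Xi$, all points of $\Xi\cap A$ are among its $k$ nearest neighbors. Thus $V(x,\Xi)=S+W_{k-N}(x)$, and $\ell(z,\Xi)=\mathbf 1_G(z)$. If $z\in\Xi\cap A$ is regular for $\Xi-\delta_z$, then in the same way
\[
V(x,\Xi-\delta_z)=S-y+W_{k-N+1}(x).
\]
Since $|W_{m+1}-W_m|\le1$, this gives $yV(x,\Xi-\delta_z)\le y(S+W_{k-N}(x))$. Hence $\ell(z,\Xi-\delta_z)\ge\mathbf 1_G(z)$. Altogether,
\[
D(A)\ge\Xi(G)-\nu(G)-\Gamma\ge-\sqrt{2\nu(A)t}-1.\qedhere
\]
\end{proof}

\step{Choice of the cells}
Suppose first that $k^+<n$. For $j\in\mathbb Z$, intersect $\{2^j\le\rho^+<2^{j+1}\}$ with the half-open cubes of a grid whose cubes have diameter $2^{j-3}$. The nonempty intersections are the cells of level $j$. For $x$ in a cell $A$ we have $A\subset B(x,\rho^+(x))$, so $\nu(A)\le k^+$.

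Color a cell by the parity of its level and by the index of its cube modulo $\lceil16\sqrt d\,\rceil+2$. Order the cells of each color by level, and arbitrarily within a level. Let $x$ lie in a cell of level $j$. The other cells of the same level and color are at distance more than $2^{j+1}>\rho^+(x)$. Also $\rho^+\le2\rho^+(x)<2^{j+2}$ on $B(x,\rho^+(x))$, so this ball meets no cell of level $j+2$ or more. Each color class therefore satisfies condition (a) of Lemma \ref{lem:light}.

If $k^+\ge n$, we use the single cell $\R^d$, and $k\ge8t$ because $n$ is large.

\begin{lemma}\label{lem:weights}
There are numbers $m_A\in[\nu(A),k^+]$ with $\sum_Am_A\le Cn$ such that, for each cell $A$, we have $D(A)\ge-C\sqrt{m_At}$ outside a negligible event.
\end{lemma}

\begin{proof}
If $k<8t$, then $\nu(A)\le k^+\le18t$. Take $m_A=\nu(A)$ and use $D(A)\ge-\nu(A)$.

Let $k\ge8t$. For a mutual cell, take $m_A=\nu(A)$ and use Lemma \ref{lem:mut}. For any other cell, take $m_A=k^+$. Choose $x_0\in A$ with $r:=\rho^-(x_0)\le2\inf_A\rho^-$. Both $A$ and $B(x_0,r)$ lie in $B(x_0,\rho^+(x_0))$, which has mass at most $k^+$. Hence the exceptional part of $A$ satisfies
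\[
\nu(A\setminus B(x_0,r))\le k^+-k^-\le C\sqrt{kt}.
\]
The remaining part $A\cap B(x_0,r)$ splits into at most $C$ sets of diameter at most $r/2$, and these are mutual. Lemma \ref{lem:mut} and additivity give $D(A)\ge-C\sqrt{k^+t}$ outside a negligible event.

It remains to count the cells that are not mutual. If $k^+\ge n$ there is one, and $k^+\le9n/4$. Otherwise, such a cell of level $j$ contains a point $x_A$ with $\rho^-(x_A)<2^{j-3}$, so $\nu(B(x_A,2^{j-3}))\ge k^-$. On this ball $2^{j-1}<\rho^+<2^{j+2}$. A given point thus lies in such balls for at most three levels, and in at most $C$ of them per level. So there are at most $Cn/k^-$ such cells, and \eqref{kpm} gives $\sum_Am_A\le Cn$.
\end{proof}

\step{Conclusion of the proof of Theorem \ref{thm:nn}}
Put $\bar\nu=(n^2/t)^{1/3}$, and call $A$ heavy if $m_A>\bar\nu$. There are at most $Cn/\bar\nu$ heavy cells. By Lemma \ref{lem:weights}, outside a negligible event,
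\[
\sum_{A\text{ heavy}}D(A)\ge-C\sqrt{t/\bar\nu}\sum_Am_A\ge-C(nt)^{2/3}.
\]
To the remaining cells of each color, apply Lemma \ref{lem:light} with $b=C\sqrt{\bar\nu t}$. Their total contribution is at most
\[
C\big(\sqrt{nt}\,(\bar\nu t)^{1/4}+\bar\nu t\big)=2C(nt)^{2/3}
\]
in absolute value. Thus $D(\ZZ)\ge-C(nt)^{2/3}$ outside a negligible event.

If $k\le n^{2/3}/\log n$, then $k^+\le\bar\nu$. No cell is heavy, and the bound is two-sided. A union bound over $k$ and conditioning on $\Xi(\ZZ)=n$ give \eqref{nn1} and \eqref{nn2}.\qed

\step{Proof of Theorem \ref{thm:nnmain}}
By \eqref{nn1}, for every fixed $k$,
\[
\E L(g_{n,\hat k})\le\E\hat L_n(\hat k)+C\tau_n+n^{-2}\le\E\hat L_n(k)+C\tau_n+n^{-2}.
\]
The oracle inequality now follows from \eqref{unb}.

Let $k_n=\lfloor\sqrt n\rfloor$. By Theorem \ref{thm:nn} and the Borel--Cantelli lemma, a.s.\ for all large $n$,
\[
L^*\le L(g_{n,\hat k})\le\hat L_n(k_n)+C\tau_n\le L(g_{n,k_n})+2C\tau_n.
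\]
The right side tends to $L^*$ by Proposition \ref{prop:nn}.\qed

\section{Proof of Theorems \ref{thm:ker} and \ref{thm:kermain}}\label{app:ker}

We need a step function approximation in the bandwidth as well. Sets defined by a quantifier over $h$ are analytic or coanalytic, so they are measurable once the measures are completed.

\begin{lemma}\label{lem:br}
Let $\HH\subset(0,\infty)$ be Borel, and let $\lambda$ be a finite measure on a standard Borel space $E$. Let $f_h(e)\in\{0,1\}$ be Borel in $(h,e)\in\HH\times E$. Suppose the number of changes of $h\mapsto f_h(e)$ has $\lambda$-integral at most $\Lambda$. Then $\HH$ splits into at most $\Lambda+1$ sets $I$, each satisfying
\[
\lambda\{e:\ h\mapsto f_h(e)\text{ is not constant on }I\}\le1.
\]
\end{lemma}

\begin{proof}
Let $F(h)$ be the $\lambda$-integral of the number of changes on $\HH\cap(0,h]$. It is nondecreasing, with values in $[0,\Lambda]$. Take the sets $I=\{h\in\HH:i\le F(h)<i+1\}$ for $i=0,\dots,\lfloor\Lambda\rfloor$. For $h<h'$ in $I$, the set of $e$ for which $f$ is not constant on $\HH\cap[h,h']$ has measure at most $F(h')-F(h)<1$. Now exhaust $I$ by an increasing sequence of such ranges.
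\end{proof}

\step{Choice of the parameters and the cells}
Write $\omega=\omega(\gamma)$ and put
\[
\tau=\Big(\frac{t^2}{n\gamma^d}\Big)^{1/3}+\sqrt{t\omega},\qquad\bar\nu=\frac{n\tau}t\ge\sqrt n.
\]
We may assume $\tau\le1/10$, as the theorem is trivial otherwise. Let
\[
V_h(x,\xi)=\sum_{z'\in\xi}y'K\Big(\frac{x-x'}h\Big),\qquad
\ell_h(z,\xi)=\mathbf 1\{\sgn V_h(x,\xi)\ne y\},
\]
and let $D_h$ be the corresponding set function.

It suffices to treat one of the at most $2n$ blocks $\HH=\HH_n\cap[2^j,2^{j+1}]$. The cells are the half-open cubes of the grid of side $2^j$, colored by their index modulo $6$. For $h\in\HH$, the variable $D_h(A)$ depends only on $\Xi$ within distance $2^{j+1}$ of $A$. For cells of one color these neighborhoods are disjoint.

\step{Local approximation of the kernel}
\begin{lemma}\label{lem:ker}
For each cell $A$, outside a negligible event, $\inf_{h\in\HH}D_h(A)\ge-b(\nu(A))$, where
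\[
b(v)=C\big(\sqrt{tv\gamma^{-d}}+v\sqrt{t\omega}\big).
\]
\end{lemma}

\begin{proof}
Put $m=1/(32\omega)\in[3t,\infty]$. Cut $A$ into at most $C\gamma^{-d}$ cubes of diameter at most $\gamma2^j$. Cut each of them further, according to the mark $u$, into pieces of mass at most $m$. This gives at most $J=C\gamma^{-d}+32\omega\nu(A)$ pieces.

We claim that each piece $A'$ satisfies, outside a negligible event,
\begin{equation}\label{piece}
\inf_{h\in\HH}D_h(A')\ge-3\sqrt{\nu(A')t}.
\end{equation}
This is trivial if $\nu(A')<1$, and there are at most $n$ other pieces. Summing \eqref{piece} and using the Cauchy--Schwarz inequality gives the lower bound $-3\sqrt{tJ\nu(A)}$, which proves the lemma.

To prove \eqref{piece}, let $Q$ be the small cube underlying $A'$. By \eqref{poi}, we may assume $\Xi(\ZZ)\le2n$ and $\Xi(A')\le2m$. Let $p$ attain the minimum in the definition of $\omega$. For $x\in Q$ and $h\in\HH$, the vote of the points in $A'$ differs by at most $1/16$ from
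\[
\sum_{z'\in\Xi\cap A'}y'p\Big(\frac{x-x'}h\Big).
\]
This is a polynomial in $x$ of degree at most $s$, bounded on $Q$ by $2n(K_{\sup}+1)$. The set of all such polynomials is a ball in a normed space of bounded dimension. It therefore has a deterministic $1/4$-net $\mathcal Q$, for the sup norm on $Q$, with $|\mathcal Q|\le n^C$.

Let $W_h(x)$ be the vote of the points of $\Xi$ outside $A'$. For each $h\in\HH$ there is $q\in\mathcal Q$ with
\[
|V_h(x,\Xi)-q(x)-W_h(x)|<1/2\qquad\text{for all }x\in Q.
\]
Define
\[
G_{q,h}=\{z\in A':\ y(q(x)+W_h(x))\le1/2\}.
\]
If $z\in A'$ and $\ell_h(z,\Xi)=1$, then $yV_h(x,\Xi)\le0$, so $z\in G_{q,h}$. If $z\in\Xi\cap G_{q,h}$, then $yV_h(x,\Xi)<1$. Deleting the self-vote gives
\[
yV_h(x,\Xi-\delta_z)=yV_h(x,\Xi)-1<0,
\]
so $\ell_h(z,\Xi-\delta_z)=1$. Therefore $D_h(A')\ge\Xi(G_{q,h})-\nu(G_{q,h})$.

Condition on $\Xi$ outside $A'$, assuming that this part has at most $2n$ points, and fix $q\in\mathcal Q$. A constant is a multiple of $K(0/h)$. So by Assumption \ref{ass}(iii), $h\mapsto\mathbf 1_{G_{q,h}}(z)$ changes at most $(3n+1)^r$ times. Lemma \ref{lem:br}, applied with $\lambda=\nu|_{A'}$, splits $\HH$ into at most $n^C$ sets $I$. The sets $G_{q,I}=\bigcap_{h\in I}G_{q,h}$ satisfy $\nu(G_{q,h})\le\nu(G_{q,I})+1$ for $h\in I$. By \eqref{poi}, outside a negligible event,
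\[
\Xi(G_{q,I})\ge\nu(G_{q,I})-\sqrt{2\nu(A')t}\qquad\text{for all }q\text{ and }I.
\]
Since $\Xi(G_{q,h})\ge\Xi(G_{q,I})$ for $h\in I$, this proves \eqref{piece}.
\end{proof}

\step{Bound for the heavy cells}
The definitions of $\tau$ and $\bar\nu$ give $b(\bar\nu)\le C\bar\nu\tau$. Also $b$ is increasing and $b(v)/v$ is decreasing. By Lemma \ref{lem:ker}, outside a negligible event, the cells with $\nu(A)>\bar\nu$ contribute at least $-Cn\tau$, simultaneously for all $h\in\HH$.

\step{Bound for the light cells}
Consider the cells of one color with $\nu(A)\le\bar\nu$. For a fixed $h$, Lemma \ref{lem:light} applies with $b=b(\bar\nu)$. Outside a negligible event,
\begin{equation}\label{fixed}
\Big|\sum_AD_h(A)\Big|\le C\big(\sqrt{n\bar\nu\tau t}+\bar\nu t\big)=2Cn\tau.
\end{equation}

To pass to all $h$, apply Lemma \ref{lem:br} to $\ell_h(z,\xi)$, with $\lambda$ the product of $\nu$ and the law of $\Xi$. We may take $\Lambda=n\E(\Xi(\ZZ)+n)^r\le n^C$. This gives at most $n^C$ deterministic sets $I$. Fix $h_I\in I$ for each nonempty $I$, and let $w_I(z,\xi)$ indicate that $\ell_h(z,\xi)$ is not constant for $h\in I$. For all $h\in I$,
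\[
|D_h(A)-D_{h_I}(A)|\le R_A:=\sum_{z\in\Xi\cap A}w_I(z,\Xi-\delta_z)+\int_Aw_I(z,\Xi)\,\nu(dz).
\]
The $R_A$ are independent, and $\sum_A\E R_A\le2$ by the Mecke formula. Since $e^v\le1+2v$ on $[0,1]$,
\[
\E\exp\Big(\sum_A\frac{\min(R_A,4\bar\nu)}{4\bar\nu}\Big)\le e^{1/\bar\nu}\le e.
\]
Moreover, $R_A\le\Xi(A)+\bar\nu\le4\bar\nu$ for all $A$ outside a negligible event, by Lemma \ref{lem:light}. Markov's inequality then gives $\sum_AR_A\le4\bar\nu(t+1)\le8n\tau$ outside a negligible event.

Combine this with \eqref{fixed} at each $h_I$, and take the union over the sets $I$, the colors and the blocks. Together with the heavy cells, we obtain $\inf_{h\in\HH_n}D_h(\ZZ)\ge-Cn\tau$ outside a negligible event. Conditioning on $\Xi(\ZZ)=n$ proves Theorem \ref{thm:ker}.\qed

\step{Proof of Theorem \ref{thm:kermain}}
Inequality \eqref{orc} follows from Theorem \ref{thm:ker} and \eqref{unb}, exactly as for nearest neighbors. For (1), fix $s$ and $\gamma$ with $\omega(\gamma)=0$. For (2), take $\gamma^{3\alpha+2d}=n^{-2}\log n$. For (3), take $\gamma=n^{-1/(2d)}$, so that $\Delta_n(\gamma)\to0$, and use \eqref{dk}.\qed

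\section{Proof of Theorem \ref{thm:low}}\label{app:low}

\step{Choice of the labels}
Let $\theta\le1/20$ be a small absolute constant, and put
\[
M=\lfloor\theta n^{1/3}\rfloor,\qquad\bar n=n/M,\qquad\beta=\theta/\sqrt{\bar n}.
\]
In both examples, $X$ lies on the first coordinate axis and is spread equally over $M$ clusters. The label is independent of $X$, with $\E Y=\beta$. Every classifier then has risk
\[
L(g)=\frac{1-\beta}2+\beta\,\mu\{g=-1\}.
\]
Here $n\beta^2=\theta^2M\to\infty$. For $k=n-1$, and for $h=2^n$, all weights in the vote lie in $[1/2,3/2]$ when $n$ is large. By Hoeffding's inequality these rules have $\E\mu\{g=-1\}\to0$. Since $\beta$ is of order $n^{-1/3}$, it suffices to show that $\E\mu\{g=-1\}$ stays bounded away from zero for the selected rule.

Let $n_j$ be the number of observations in cluster $j$, and let $S_j$ be the sum of their labels. With probability tending to one, $\bar n/2\le n_j\le2\bar n$ for all $j$. We condition on the $X_i$ and assume this.

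A sum $T$ of $m\ge1$ labels satisfies
\begin{equation}\label{bin}
\max_v\PP\{T=v\}\le\frac C{\sqrt m},\qquad\PP\{T<0\}\ge\frac15\quad\text{if }m\le2\bar n.
\end{equation}
The second bound holds because this probability is at least $1/4$ for fair labels, and Pinsker's inequality changes it by at most $\beta\sqrt{m/2}\le\theta$.

\step{Kernel rules}
Let the clusters be the atoms $1,\dots,M$. Deleting the self-vote moves a vote against the deleted label. Hence $\hat L_n(h)$ is at least the training error of $g_{n,h}$, for every $h$.

By \eqref{bin}, the event that $|S_j|\ge2$ for all $j$ has probability at least $1-CM/\sqrt{\bar n}\ge1-C\theta^{3/2}$. On this event, the classifier $j\mapsto\sgn S_j$ is the unique minimizer of the training error among all classifiers on the atoms. Its training error equals $\hat L_n(1/2)$. Therefore $g_{n,\hat h}(j)=\sgn S_j$ for all $j$. By \eqref{bin},
\[
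\E\mu\{g_{n,\hat h}=-1\}\ge\frac15-C\theta^{3/2}-o(1),
\]
which is bounded away from zero for small $\theta$.

\step{Nearest neighbor rules}
Let cluster $j$ be uniform on $[4^j,4^j+1]$. A query in cluster $j$ sees first its own cluster, then the observations on its left from right to left, and then those on its right from left to right. In particular, all queries in a cluster order the outside observations in the same way. Put $k_0=\lceil2\bar n\rceil$ and $R=\sqrt{nM}$. The $k_0+1$ nearest neighbors of a query in cluster $j$ lie in clusters $j'$ with $|j'-j|\le4$.

\emph{Small $k$.} For $k<k_0$, the variable $\mu\{g_{n,k}=-1\}$ has mean at least $1/5$, by \eqref{bin}. Changing all labels in one cluster changes it by at most $9/M$. By the bounded differences inequality and a union bound, with probability $1-o(1)$,
\begin{equation}\label{small}
\mu\{g_{n,k}=-1\}\ge1/10\qquad\text{for all }k<k_0.
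\end{equation}

\emph{Large $k$.} For $k\ge k_0$, the vote is a constant $T_j^k$ on cluster $j$. The deleted vote at an observation $i$ of this cluster is $T_j^{k+1}-Y_i$. As in Lemma \ref{lem:mut}, $\hat L_n(k)$ is therefore at least the training error of $g_{n,k}$. With $J_k=\{j:T_j^k<0\}$, this gives
\[
n-2n\hat L_n(k)\le\sum_jS_j-2\sum_{j\in J_k}S_j\le\sum_jS_j+2\Big(|J_k|\sum_jS_j^2\Big)^{1/2}.
\]
The sum $\sum_jS_j$ has mean $\theta R$ and variance at most $n=o(R^2)$. Also $\E\sum_jS_j^2\le2n$. Thus, with probability at least $0.9-o(1)$, we have $\sum_jS_j\le2\theta R$ and $\sum_jS_j^2\le25n$. On this event,
\begin{equation}\label{large}
n-2n\hat L_n(k)\le\big(2\theta+10\sqrt{|J_k|/M}\big)R\qquad\text{for all }k\ge k_0.
\end{equation}

\emph{The value $k_0$.} Write $T_j=T_j^{k_0+1}$. By \eqref{bin}, all $|T_j|\ge2$ with probability at least $1-C\theta^{3/2}$. On this event,
\[
n-2n\hat L_n(k_0)=G:=\sum_jS_j\sgn T_j.
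\]
By exchangeability of the labels and the first bound in \eqref{bin},
\[
\E[S_j\sgn T_j]=\frac{n_j}{k_0+1}\,\E|T_j|\ge c_0\sqrt{\bar n}
\]
for an absolute constant $c_0>0$. Hence $\E G\ge c_0R$. Terms of $G$ whose indices differ by more than $8$ are independent, so $\operatorname{Var}G\le C\sum_j\E S_j^2=o(R^2)$. Thus $G\ge c_0R/2$ with probability $1-o(1)$.

\emph{Conclusion.} Take $\theta\le c_0/8$ so small that, for large $n$, all the events above hold together with probability at least $1/2$. If $\hat k<k_0$, then \eqref{small} applies. If $\hat k\ge k_0$, then $\hat L_n(\hat k)\le\hat L_n(k_0)$ and \eqref{large} give
\[
\mu\{g_{n,\hat k}=-1\}=|J_{\hat k}|/M\ge(c_0/40)^2.
\]
In either case $\mu\{g_{n,\hat k}=-1\}$ is bounded below by a positive constant, which completes the proof.\qed

\end{document}
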